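\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\rmin}{\underline r}
\newcommand{\rmax}{\overline r}
\newcommand{\tb}{\overline\theta}

\begin{document}

\title{Geometric optics for the non-local cane toads equation}
\author{Claude}
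\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cane toads equation in which all individuals at the same location compete, in a heterogeneous one-dimensional habitat and with unbounded traits. For general initial data we prove that, in the limit of rare mutations, the invasion converges to the unique solution of a Hamilton--Jacobi free boundary problem. This limit was derived formally in 2012. Neither the equation nor its limit has a comparison principle. The proof rests on a family of entropies for a continuum of diffusivities, and on a contraction principle for invasion times obtained by changing the speed of ancestral lineages.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

A species can evolve while it expands its range. The individuals that disperse best reach empty territory first and reproduce there without competition, so that the front becomes more and more mobile. This mechanism is called spatial sorting \cite{Shine}. Its best known instance is the accelerating invasion of cane toads in Australia \cite{Phillips}.

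B\'enichou, Calvez, Meunier and Voituriez \cite{BCMV} described it by a Fisher--KPP equation whose diffusivity is a heritable trait. Berestycki, Mouhot and Raoul \cite{BMR} proved that the front moves like $t^{3/2}$, with an exact constant, when individuals compete only with those of similar traits. Bouin, Henderson and Ryzhik \cite{BHR} obtained the same law for local competition. In the original model, however, all the individuals at a given location compete. Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} discovered that the front is then slower than the linearised equation predicts. They identified the new constant in a weak sense, along sequences of times, for a homogeneous habitat and one class of initial data.

For local competition, such spreading laws are instances of a general theory, the approximation of geometric optics. It predicts the front for arbitrary data and habitats through a Hamilton--Jacobi equation. This theory is due to Freidlin \cite{Freidlin} and to Evans and Souganidis \cite{ES}, and it was extended to the local cane toads equation in \cite{HPS}. Its non-local counterpart was derived formally by Bouin et al.\ \cite{BCM}, with the total density as a Lagrange multiplier. An explicit form of the limit equation was proposed in \cite[Section~2]{CHMT}, where finding the equation that governs the limit is stated as an open problem. Three things were missing: bounds on the total density, a description of the population behind the front, and a uniqueness theorem for the limit. The available convergence results concern other situations. Either mutations are so frequent that the trait is averaged out \cite{BM,Turanova}, or there is no space variable \cite{PB,MR,CL}, or the individuals do not move \cite{JS}.

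In this paper we establish the approximation of geometric optics for the non-local equation, in one space dimension and in the regime of rare mutations of \cite[Section~4]{BCM}.

\subsection{The model}

The density $n_\eps(t,x,\theta)$ depends on the time $t\ge0$, the position $x\in\R$ and the trait $\theta\ge1$. It solves
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\eps\partial_tn_\eps=\eps^2\theta\,\partial_x^2n_\eps+\eps^2\partial_\theta^2n_\eps+n_\eps\,(r(x)-\rho_\eps),\\
&\rho_\eps(t,x)=\int_1^\infty n_\eps(t,x,\theta)\dd\theta,\qquad \partial_\theta n_\eps(t,x,1)=0 .
\end{aligned}\right.
\end{equation}
Up to normalisation, and for constant $r$, this is the model (NLoc) of \cite{BMR} with infinite competition range and mutation rate $\eps^2$, observed on time and space scales $1/\eps$. The growth rate $r$ describes the habitat. We assume that it is $C^2$, with bounded first and second derivatives, and that
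\[
0<\rmin\le r(x)\le\rmax .
\]
No periodicity or monotonicity is required. We write $z=(x,\theta)$ and $u_\eps=\eps\log n_\eps$.

\subsection{The main results}\label{sec:results}

Let $u_0:\R\times[1,\infty)\to[-\infty,0]$ be upper semicontinuous and not identically $-\infty$, with $u_0\le C_0-\theta$ for some $C_0\ge1$. We consider non-negative initial data with the following two properties.
\begin{enumerate}
\item (Bounds.) We have $\rho_\eps(0,\cdot)\le C_0$ and $n_\eps(0,x,\theta)\le C_0\,\eps^{-1}\min\big(1,e^{(C_0-\theta)/\eps}\big)$.
\item (Exponential profile.) For every $z$,
\[
u_0(z)=\lim_{\delta\to0}\limsup_{\eps\to0}\ \eps\log\sup_{B(z,\delta)}n_\eps(0,\cdot)
=\lim_{\delta\to0}\liminf_{\eps\to0}\ \eps\log\int_{B(z,\delta)}n_\eps(0,\cdot).
\]
\end{enumerate}
For instance, $n_\eps(0,\cdot)$ may be the indicator function of an open set $\Omega$ that is bounded in $\theta$. In that case $u_0=0$ on $\overline\Omega$ and $u_0=-\infty$ elsewhere. Monomorphic data such as $\eps^{-1}\ind_{\{x<0,\ \theta<1+\eps\}}$ are also allowed. Every $u_0$ as above is the profile of some data: take $u_\eps(0,z)=\sup_{z'}(u_0(z')-|z-z'|/\sqrt\eps)$.

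The limit is described in terms of ancestral lineages. A \emph{lineage} is an $H^1$ path $z=(\gamma,\vartheta)$ with values in $\R\times[1,\infty)$. Its \emph{cost} is
\[
K(z)=\int\Big(\frac{\dot\gamma^2}{4\vartheta}+\frac{\dot\vartheta^2}{4}\Big)\dd s .
\]
Let $T:\R\to[0,\infty)$ be continuous, and think of $T(x)$ as the time at which $x$ is invaded. A lineage grows only at the places that are not yet invaded. Accordingly, the \emph{value} of a lineage defined on $[0,t]$ is
\[
\cV_T(z)=u_0(z(0))+\int_0^tr(\gamma(s))\,\ind_{\{s\le T(\gamma(s))\}}\dd s-K(z).
\]
For $t>0$ we set
\begin{equation}\label{eq:U}
\cU[T](t,x,\theta)=\sup\big\{\cV_T(z)\ :\ z(t)=(x,\theta)\big\}.
\end{equation}

\begin{definition}\label{def:T}
A continuous function $T:\R\to[0,\infty)$ is an \emph{invasion time} if, for all $t>0$ and $x\in\R$,
\[
\sup_\theta\cU[T](t,x,\theta)<0\ \text{ when } t<T(x),\qquad
\sup_\theta\cU[T](t,x,\theta)=0\ \text{ when } t\ge T(x).
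\]
\end{definition}

Thus $u=\cU[T]$ solves, in the sense of the Lax--Oleinik formula,
\begin{equation}\label{eq:HJ}
\partial_tu=\theta|\partial_xu|^2+|\partial_\theta u|^2+r(x)\,\ind_{\{\max_{\theta'}u(t,x,\theta')<0\}},\qquad u\le0 .
\end{equation}
For $r\equiv1$, and up to the sign of $u$, this is the equation proposed in \cite{CHMT}.

\begin{theorem}\label{T:limit}
There is a unique invasion time $T$. It is Lipschitz with constant $1/c_*$, where $c_*=2\sqrt{\rmin}$.
\end{theorem}

\begin{theorem}\label{T:main}
Let $n_\eps$ solve \eqref{eq:model} with data satisfying (1) and (2), and let $T$ be the invasion time. As $\eps\to0$, the following holds.
\begin{enumerate}
\item[(i)] $u_\eps\to u=\cU[T]$ locally uniformly in $(0,\infty)\times\R\times[1,\infty)$.
\item[(ii)] $\rho_\eps\to0$ locally uniformly in $\{0<t<T(x)\}$.
\item[(iii)] For each compact subset $\mathcal K$ of $\{t>T(x)\}$ there are $c,C>0$ such that, for small $\eps$,
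\[
c\le\rho_\eps\le C\ \text{ on }\mathcal K,\qquad \|\rho_\eps-r\|_{L^2(\mathcal K)}\le C\sqrt\eps .
\]
\item[(iv)] The set $\{\theta:u(t,x,\theta)=0\}$, on which $n_\eps(t,x,\cdot)$ concentrates, is the same for all $t>T(x)$.
\end{enumerate}
\end{theorem}

In other words, the whole family converges, there is one sharp front $t=T(x)$, and this front depends on the data only through $u_0$. Behind it the habitat is saturated, and each location keeps the traits of its first colonists. The population may be polymorphic, and the invaded region may have any number of components.

\begin{rmk}
Two situations are not covered. The first is the scaling $(t/\eps,x/\eps^{3/2},\theta/\eps)$ used in \cite{CHMT} to study large times at a fixed mutation rate. It leads to \eqref{eq:model} on $\{\theta>\eps\}$, where the diffusion degenerates. The second is higher space dimension. Our proof of uniqueness does not depend on the dimension, but our proof of the upper bound on $u_\eps$ does.
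\end{rmk}

\subsection{Discussion on the dynamics of the solutions}

Let $T_{\rm lin}(x)$ be the first time at which a lineage can reach $x$ with non-negative value, when growth is allowed everywhere. Then
\[
T_{\rm lin}\le T\le(1+\rmax/\rmin)\,T_{\rm lin}.
\]
The first inequality is clear. For the second, a lineage defined on $[0,t]$ loses at most $\rmax t$ to competition, and it can recover this loss by waiting at $x$. If $\Omega=(-\infty,0)\times(1,2)$, then $T_{\rm lin}(x)$ is of order $x^{2/3}$ for large $x$. Indeed, lineages of non-negative value have traits $O(1+t)$, and one can take $\vartheta=1+cs$ and $\dot\gamma=c\sqrt\vartheta$ with $c$ small. So the limiting front accelerates like $t^{3/2}$ in every habitat.

With local competition, the comparison principle shows that a larger initial population always spreads faster. This is false for \eqref{eq:HJ}. Phillips, Shine and Tingley \cite{PST} have proposed to hinder an invasion by releasing poor dispersers ahead of it. Our results show that such a release can indeed delay the front.

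\begin{cor}\label{C:backburn}
Let $r\equiv1$, $\Omega=(-\infty,0)\times(23,24)$ and $\Omega'=\Omega\cup\big((0,1)\times(1,2)\big)$. The invasion times of the data $\ind_\Omega\le\ind_{\Omega'}$ satisfy $T(2)<0.21<T'(2)$.
\end{cor}

\subsection{Key ideas of the proofs}

We prove that the family $(u_\eps)$ is compact, that each limit $u$ has the form $\cU[T]$ for an invasion time $T$, and that there is only one invasion time.

The inequality $u\ge\cU[T]$ needs only weak information on $\rho_\eps$. The reverse inequality is harder. Behind the front, $\rho_\eps$ could be close to $r$ on average and still have a moving gap of width $\eps$. A lineage travelling in this gap would keep growing, and $u$ would be changed at leading order. If each location carried a single trait, the Fisher--KPP theory would exclude such gaps. Here the population may be a mixture of a continuum of diffusivities, and $\rho_\eps$ obeys no closed equation.

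The classical tool for finitely many types is Volterra's entropy $\rho-\log n_i$. It was used for cane toads fronts by Girardin and Griette \cite{GG}. It requires a lower bound on the density of one given type, which is not available when the trait distribution concentrates. In Section~\ref{sec:entropy} we replace $\log n_i$ by an average of logarithms of Laplace transforms in $\theta$. The resulting entropies are bounded for every composition of the population, and they are dissipated. There are enough of them to show that the dissipation cannot concentrate on a curve. This excludes the moving gaps.

For uniqueness, note that an earlier front gives smaller values, and hence a later front. The feedback is negative, so there is no comparison principle. We show in Section~\ref{sec:uniqueness} that the feedback is nevertheless a contraction for the distance $\sup|\log(T/T')|$, a metric which goes back to Thompson \cite{Thompson}. If one front is ahead of the other by a factor $\kappa$, we run a lineage $\kappa$ times faster so that it stays ahead, and we spend the time saved near its end point. Scaling arguments were used in \cite{CHMT} for self-similar fronts. The present argument requires no knowledge of the optimal lineages.

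Sections~\ref{sec:prelim} and~\ref{sec:apriori} contain the preliminary estimates. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Section~\ref{sec:end} concludes.

\smallskip
Throughout, $t_*>0$ is an arbitrary time horizon, constants may depend on $t_*$, $C_0$ and $r$, and $\eps$ is small. We often drop the index $\eps$ from $n$ and $\rho$, and we set
\[
h=r-\rho,\qquad M=\int_1^\infty\theta\, n\dd\theta,\qquad \tb=C_0+(\rmax+1)t_*+2 .
\]
Integrating \eqref{eq:model} in $\theta$ gives
\begin{equation}\label{eq:rho}
\eps\partial_t\rho=\eps^2\partial_x^2M+h\rho .
\end{equation}

\section{Probabilistic preliminaries}\label{sec:prelim}

\subsection{Feynman--Kac representation}

Let $B$ and $W$ be independent Brownian motions. Starting from $z=(x,\theta)$, define $Z=(X,\Theta)$ by
\[
Y_s=\theta-1+\sqrt{2\eps}\,B_s,\qquad\Theta_s=1+|Y_s|,\qquad X_s=x+\int_0^s\sqrt{2\eps\Theta_\sigma}\dd W_\sigma .
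\]
Its semigroup $P_s$ is symmetric with respect to Lebesgue measure. For $0<\delta\le t$,
\begin{equation}\label{eq:FK}
n(t,z)=\E^z\Big[n(t-\delta,Z_\delta)\exp\Big(\frac1\eps\int_0^\delta h(t-s,X_s)\dd s\Big)\Big].
\end{equation}
Given $Y$, the variable $X_s$ is Gaussian with variance $2\eps\int_0^s\Theta\ge2\eps s$.

The process $Z$ satisfies the Freidlin--Wentzell large deviation principle, with speed $1/\eps$ and good rate function $K$. To see this, apply \cite[Theorem~5.6.7]{DZ} to $(X,Y)$ with the coefficient truncated for large $|Y|$, remove the truncation by the Gaussian tail of $\max|Y|$, and use the contraction principle.

\subsection{Two estimates on the diffusion}

The first estimate is a Harnack inequality at equal times, in the spirit of \cite{BHR2}. We prove it by the coupling method of \cite{ATW}.

\begin{lemma}\label{L:coupling}
For each $q>1$ there is $C_q$ such that, if $0\le f\le1$ and $|\theta-\theta'|\le1/C_q$, then
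\[
P_\delta f(z)\le C_q\exp\Big(\frac{C_q|z-z'|^2}{\eps\delta}\Big)\big(P_\delta f(z')\big)^{1-1/q}.
\]
\end{lemma}

\begin{proof}
Set $Y'_s=Y_s+(\theta'-\theta)(1-s/\delta)$, so that $Y'_\delta=Y_\delta$. By Girsanov's theorem there is a measure $\mathbb Q$ under which $Y'$ is the process started from $\theta'-1$, with
\[
\E_{\mathbb Q}\big[(\mathrm d\P/\mathrm d\mathbb Q)^q\big]\le\exp\big(C_q|\theta-\theta'|^2/(\eps\delta)\big).
\]
Given $Y$, let $g$ and $g'$ be the Gaussian densities of the final positions built from $(x,Y)$ and from $(x',Y')$. Their variances $v$ and $v'$ satisfy $v\ge2\eps\delta$ and $|v-v'|\le2\eps\delta|\theta-\theta'|\le v/(2q)$. Hence $qv'-(q-1)v\ge v/2$, and a Gaussian integral gives
\[
\int g^q(g')^{1-q}\le C_q\exp\big(C_q|x-x'|^2/(\eps\delta)\big).
\]
The two bounds control the $L^q$ norm of the density of the law of $Z_\delta$ started from $z$, with respect to its law started from $z'$. H\"older's inequality concludes the proof.
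\end{proof}

The second estimate, a variant of Khas'minskii's lemma, bounds the growth that a lineage can draw from a thin set.

\begin{lemma}\label{L:exp}
Let $t\le t_*$ and let $V:[0,t]\times\R\to[0,\rmax]$ satisfy $\iint V^2\le\eps m$. Then, for $q\ge1$,
\[
\eps\log\E^z\exp\Big(\frac q\eps\int_0^tV(s,X_s)\dd s\Big)\le C_q\sqrt m .
\]
\end{lemma}

\begin{proof}
Cut $[0,t]$ into blocks $I_j$ of length at most $\eps$, at most $t/\eps+1$ in number. Put $a_j=\eps^{-1}\|V\|_{L^2(I_j\times\R)}$ and $G_j=\eps^{-1}\int_{I_j}V(s,X_s)\dd s\in[0,\rmax]$. From any starting point, the density $p_s$ of $X_s$ is at most $(4\pi\eps s)^{-1/2}$, so that $\int_0^\eps\|p_s\|_{L^2}^2\dd s\le C$. Conditionally on the past of $I_j$, the mean of $G_j$ is therefore at most $Ca_j$, and the mean of $e^{qG_j}$ is at most $1+C_qa_j$. By the Markov property, the expectation in the statement is at most $\exp(C_q\sum a_j)$. Finally $\sum a_j\le\eps^{-1}\sqrt{(t+\eps)m}$ by the Cauchy--Schwarz inequality.
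\end{proof}

\subsection{Optimal lineages}

\begin{lemma}\label{L:paths}
Let $T:\R\to[0,\infty)$ be continuous and let $0<t\le t_*$.
\begin{enumerate}
\item[(a)] A lineage on $[0,t]$ with $\cV_T(z)\ge0$ satisfies $\vartheta\le\tb$.
\item[(b)] The supremum in \eqref{eq:U} is attained, and so is $\sup_\theta\cU[T](t,x,\theta)$.
\item[(c)] $\cU[T]$ is unchanged if $\{s\le T\}$ is replaced by $\{s<T\}$ in the definition of $\cV_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dot\vartheta\le1+\dot\vartheta^2/4$ and $\vartheta(0)\le C_0-u_0(z(0))$. Hence $\vartheta\le C_0+(\rmax+1)t-\cV_T(z)$, which gives (a). It follows that maximising sequences are bounded in $H^1$. The functional $\cV_T$ is upper semicontinuous for weak convergence, because $\{s\le T(x)\}$ is closed. This gives (b). For (c), run the lineage $1+\delta$ times faster and then let it rest. A point at which $0<s\le T(\gamma(s))$ is now visited strictly before its invasion. The value decreases by $O(\delta)$ at most.
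\end{proof}

\section{A priori estimates}\label{sec:apriori}

Comparison with a supersolution that does not depend on $x$ gives, for $t\le t_*$,
\begin{equation}\label{eq:tail}
n\le\frac{C_0}\eps\,e^{(\tb-2-\theta)/\eps},\qquad\text{and hence}\qquad\int_{\tb}^\infty e^\theta\, n\dd\theta\le Ce^{-1/\eps}.
\end{equation}
In particular $M\le\tb\rho+Ce^{-1/\eps}$. For fixed $\eps$ and $t>0$, the solution is positive and classical, and it decays exponentially in $\theta$ together with its derivatives.

In the variables $(t,x,\theta)/\eps$, and after reflection at $\theta=1$, the equation is uniformly parabolic and in divergence form on $\{\theta\le\tb+1\}$. We use there the local maximum principle and the Harnack inequality of \cite{Moser,AS}.

\begin{lemma}\label{L:bounds}
For $t\le t_*$ we have $\rho+M+\eps n\le C$.
\end{lemma}

\begin{proof}
Fix $x$, and let $I(t)=\eps^{-1}\int\rho(t,y)\operatorname{sech}((y-x)/\eps)\dd y$. By \eqref{eq:rho} and Jensen's inequality, $\eps I'\le C+CI-I^2/\pi$. Hence $I\le C$.

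Let $\delta=\min(t,\eps)$. By \eqref{eq:FK} and the symmetry of $P_\delta$,
\[
\rho(t,x)\le e^{\rmax}\iint n(t-\delta,y,\theta)\,p(y,\theta;x)\dd y\dd\theta,
\]
where $p(y,\theta;\cdot)$ is the density of $X_\delta$ started from $(y,\theta)$. Put $A=\delta^{-1}\int_0^\delta\Theta\ge1$. Since $w^2/(4A)\ge|w|-A$ and $\E e^A\le Ce^\theta$,
\[
p(y,\theta;x)\le C(\eps\delta)^{-1/2}\exp\big(\theta-|x-y|/\sqrt{\eps\delta}\big).
\]
We now use \eqref{eq:tail}, together with the bound on $\rho(0,\cdot)$ if $t\le\eps$ and the bound on $I$ otherwise. This gives $\rho\le C$, and then $M\le C$.

It remains to bound $\eps n$. For $t\le\eps$ we use assumption (1), and for $\theta\ge\tb$ we use \eqref{eq:tail}. In the remaining case, the local maximum principle bounds $n$ by a constant times its average on a cylinder of size $\eps$. This average is at most $C\eps^{-1}\sup\rho$.
\end{proof}

Since $h$ is bounded, \eqref{eq:FK} gives
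\begin{equation}\label{eq:free}
e^{-C\delta/\eps}P_\delta n(t-\delta)\le n(t)\le e^{C\delta/\eps}P_\delta n(t-\delta).
\end{equation}
By Lemmas~\ref{L:coupling} and~\ref{L:bounds}, for $0<\delta\le t\le t_*$ and $|\theta-\theta'|\le1/C_q$,
\begin{equation}\label{eq:harnack}
\eps n(t,z)\le C_q\exp\Big(\frac{C_q|z-z'|^2}{\eps\delta}+\frac{C\delta}\eps\Big)\big(\eps n(t,z')\big)^{1-1/q}.
\end{equation}

\begin{proposition}\label{P:compact}
Every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges locally uniformly in $(0,\infty)\times\R\times[1,\infty)$ to a continuous function $u\le0$. Moreover, for all $z,z_0$ and $0<t\le t_*$,
\begin{equation}\label{eq:start}
u(t,z)\ge u_0(z_0)-Ct-\frac{|z-z_0|^2}{4t}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{L:bounds} gives $u_\eps\le o(1)$. For a lower bound, condition $Y$ to end at $\theta'-1$. With probability at least $1/2$ this bridge stays within distance $1$ of a straight line. Therefore the kernel of $P_t$ is at least $c(\eps t)^{-1}\exp(-|z-z'|^2/(4\eps t))$, locally uniformly in $z$ and $z'$. By \eqref{eq:free} and assumption (2), the right-hand side of \eqref{eq:start} is a lower bound for $\liminf u_\eps$, locally uniformly. In particular $u_\eps$ is locally bounded.

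Taking logarithms in \eqref{eq:harnack},
\[
u_\eps(t,z)\le(1-1/q)\,u_\eps(t,z')+C_q|z-z'|^2/\delta+C\delta+o(1).
\]
Choosing $q$ large and $\delta$ small shows that $u_\eps$ is asymptotically equicontinuous in $z$. For $a\le1$ we have $\P^z(|Z_\delta-z|>a)\le C\exp(-ca^2/(\eps\delta))$, locally uniformly in $z$. So if $\delta/a^2$ is small, \eqref{eq:free} shows that $u_\eps(t+\delta,z)$ lies between the extreme values of $u_\eps(t,\cdot)$ on $B(z,a)$, up to $C\delta+o(1)$. This gives asymptotic equicontinuity in $t$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

Until the end of Section~\ref{sec:upper} we fix such a subsequence and its limit $u$, and we extract further subsequences when needed.

\section{Proof of the lower bound}\label{sec:lower}

By \eqref{eq:tail}, the function $\max_\theta u$ is well defined and continuous. So the set
\[
\cO=\{(t,x):t>0,\ \max_\theta u(t,x,\theta)<0\}
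\]
is open, and $\rho_\eps\to0$ locally uniformly in $\cO$.

\begin{lemma}\label{L:super}
Every lineage on $[t_1,t_2]$, with $t_1>0$, satisfies
\[
u(t_2,z(t_2))\ge u(t_1,z(t_1))+\int_{t_1}^{t_2}r(\gamma(s))\,\ind_\cO(s,\gamma(s))\dd s-K(z).
\]
\end{lemma}

\begin{proof}
Let $h_*$ be a weak-$*$ limit of $h$. By \eqref{eq:rho}, the function $h\rho/r=h-h^2/r$ tends to zero in the sense of distributions. Hence $h_*\ge0$ almost everywhere, and therefore $h_*\ge r\ind_\cO$.

Let $\varphi(y_1,y_2)$ be a smooth probability density supported in a small ball of $\{y_2>0\}$, with $\int|\nabla\varphi|^2/\varphi<\infty$. The function $u_\eps$ solves
\[
\partial_tu_\eps=\eps\theta\,\partial_x^2u_\eps+\eps\partial_\theta^2u_\eps+\theta|\partial_xu_\eps|^2+|\partial_\theta u_\eps|^2+h .
\]
We integrate the second-order terms by parts once and complete the squares. With $\theta=\vartheta(s)+y_2\ge\vartheta(s)$, this gives
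\begin{align*}
\frac{\mathrm d}{\mathrm ds}\int u_\eps(s,z(s)+y)\varphi(y)\dd y
&\ge\int\Big[h-\frac{(\dot\gamma-\eps\theta\,\partial_1\varphi/\varphi)^2}{4\theta}-\frac{(\dot\vartheta-\eps\,\partial_2\varphi/\varphi)^2}4\Big]\varphi\dd y\\
&\ge\int h(s,\gamma(s)+y_1)\varphi(y)\dd y-\frac{\dot\gamma^2}{4\vartheta}-\frac{\dot\vartheta^2}4-C_\varphi\eps^2 .
\end{align*}
Integrate in $s$ and let $\eps\to0$. Then shrink the support of $\varphi$ to the origin, using the continuity of $u$, the openness of $\cO$ and Fatou's lemma.
\end{proof}

\begin{proposition}\label{P:lower}
There is a function $T:\R\to[0,\infty)$, Lipschitz with constant $1/c_*$, such that $\cO=\{0<t<T(x)\}$. Moreover $u\ge\cU[T]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:super} to lineages at rest. We find that $u$ is non-decreasing in $t$, and that it grows at rate at least $\rmin$ in $\cO$. Since $u$ is finite and non-positive, $\cO=\{0<t<T(x)\}$ for a finite function $T$.

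Let $t_1>T(x)$. Follow the straight line of speed $c_*$ from $(t_1,x)$ to a point $(t_2,y)$, and suppose that $t_2<T(y)$. Let $(t',x')$ be the last point of this line outside $\cO$, and choose $\theta$ with $u(t',x',\theta)=0$. Since $c_*^2/(4\theta)\le\rmin$, Lemma~\ref{L:super} gives $u(t_2,y,\theta)\ge0$. This is a contradiction, so $T(y)\le T(x)+|x-y|/c_*$.

Finally, let $z$ be a lineage on $[0,t]$. As $s\to0$ we have $|z(s)-z(0)|^2/s\le\int_0^s|\dot z|^2\to0$. So \eqref{eq:start} gives $\liminf_{s\to0}u(s,z(s))\ge u_0(z(0))$. Lemmas~\ref{L:super} and~\ref{L:paths}(c) now give $u\ge\cU[T]$.
\end{proof}

\section{Entropy estimates behind the front}\label{sec:entropy}

Let $\cW=\{t>T(x)\}$, an open set. The goal of this section is the following result.

\begin{proposition}\label{P:curve}
The functions $h^2/(\eps r)$ are bounded in $L^1_{\rm loc}(\cW)$. Along a subsequence they converge weakly to a measure $\mu$ on $\cW$, and $\mu$ gives no mass to the graph $\{(s,\gamma(s))\}$ of any $H^1$ path $\gamma$.
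\end{proposition}

\subsection{Persistence}

\begin{lemma}\label{L:persist}
On each compact subset of $\cW$ we have $\rho\ge c>0$ for small $\eps$.
\end{lemma}

\begin{proof}
Let $(t,x)$ belong to the compact set. Choose $\eta>0$, depending only on this set, such that $t-\eta>T(x)$. Choose $R$ with $\tb(\pi/2R)^2\le\rmin/4$, and let $I=[x-R\eps,x+R\eps]$. Integrating the Harnack inequality over $\theta\le\tb$ gives
\begin{equation}\label{eq:forward}
\rho(s,y)\le C\rho(s',y')+Ce^{-1/\eps}\qquad\text{for } y,y'\in I,\quad s\ge t-\eta,\quad\eps\le s'-s\le3\eps .
\end{equation}
Set
\[
m(s)=\frac1\eps\int_I\rho(s,y)\cos\Big(\frac{\pi(y-x)}{2R\eps}\Big)\dd y .
\]
At every time at which $\max_I\rho\le\rmin/2$, equation \eqref{eq:rho} gives
\begin{equation}\label{eq:grow}
\eps m'\ge\tfrac14\rmin\, m-Ce^{-1/\eps}.
\end{equation}
Since $\max_\theta u=0$ near $(t-\eta,x)$, we have $m(t-\eta)\ge e^{-o(1)/\eps}$. As $m$ is bounded, \eqref{eq:grow} cannot hold throughout $[t-\eta,t-2\eps]$. Let $s$ be the last time in this interval at which $\max_I\rho\ge\rmin/2$.

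If $s\ge t-3\eps$, then \eqref{eq:forward} gives $\rho(t,x)\ge c$. Otherwise \eqref{eq:forward} gives $m(s+\eps)\ge c$, and \eqref{eq:grow} gives $m(t-2\eps)\ge c$. One more use of \eqref{eq:forward} concludes the proof.
\end{proof}

\subsection{A family of entropies}

We call \emph{kernel} a function $k\in C^2([1,\infty))$ that is bounded together with its two derivatives and satisfies $\inf k>0$. Given a kernel, we set
\[
U_\sigma(t,x)=\int_1^\infty k(\theta)e^{-\sigma\theta}n(t,x,\theta)\dd\theta,\qquad
E(t,x)=\int_0^\infty e^{-\sigma}\log U_\sigma(t,x)\dd\sigma .
\]
Multiplication by the diffusivity $\theta$ acts on $U_\sigma$ as a derivative in $\sigma$. An integration by parts in $\sigma$ will make the cross-diffusion terms dissipative.

\begin{lemma}\label{L:entropy}
On each compact subset of $\cW$, and for small $\eps$, we have $|E|\le C$. Moreover there are functions $J$ and $F\ge0$ such that
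\[
\partial_tE\ge\frac h\eps+\eps\,\partial_xJ+\eps F-C,\qquad J^2+|\partial_xE|^2\le CF .
\]
The constants depend on the kernel and on the compact set.
\end{lemma}

\begin{proof}
Let $m_\sigma=-\partial_\sigma\log U_\sigma$. This is the mean of $\theta$ under the weight $ke^{-\sigma\theta}n$, so it is non-increasing in $\sigma$. By Lemmas~\ref{L:bounds} and~\ref{L:persist},
\begin{equation}\label{eq:Ubounds}
1\le m_\sigma\le m_0\le C,\qquad ce^{-C\sigma}\le e^\sigma U_\sigma\le C .
\end{equation}
Hence $|E|\le C$.

Let $\xi_\sigma=\partial_x\log U_\sigma$, so that $\partial_xm_\sigma=-\partial_\sigma\xi_\sigma$. For fixed $\eps$, these functions and their $x$-derivatives are locally bounded in $(t,x)$, uniformly in $\sigma$. This justifies the integrations below. From \eqref{eq:model},
\[
\partial_t\log U_\sigma=\frac h\eps+\eps\,\frac{\partial_x^2(m_\sigma U_\sigma)}{U_\sigma}+R_\sigma,\qquad
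R_\sigma=\frac\eps{U_\sigma}\int_1^\infty ke^{-\sigma\theta}\partial_\theta^2n\dd\theta,
\]
and
\[
\frac{\partial_x^2(m_\sigma U_\sigma)}{U_\sigma}=\partial_x\big(m_\sigma\xi_\sigma-\partial_\sigma\xi_\sigma\big)+m_\sigma\xi_\sigma^2-\xi_\sigma\partial_\sigma\xi_\sigma .
\]
Integrate against $e^{-\sigma}$, and by parts in $\sigma$. The last expression becomes $\partial_xJ+F$, where
\[
J=\xi_0+\int_0^\infty(m_\sigma-1)\,\xi_\sigma\, e^{-\sigma}\dd\sigma,\qquad
F=\frac12\xi_0^2+\int_0^\infty\Big(m_\sigma-\frac12\Big)\xi_\sigma^2\,e^{-\sigma}\dd\sigma .
\]
By \eqref{eq:Ubounds} and the Cauchy--Schwarz inequality, $J^2+|\partial_xE|^2\le CF$.

It remains to bound the mutation term. Two integrations by parts in $\theta$ give
\[
|R_\sigma|\le C\eps(1+\sigma)^2+C(1+\sigma)\,\frac{\eps n(t,x,1)}{e^\sigma U_\sigma}.
\]
Apply \eqref{eq:harnack} with $\delta=\eps$, $z=(x,1)$, and $z'=(x,\theta')$ for $\theta'\in[1,1+\eps]$. We obtain
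\[
\eps n(t,x,1)\le C_q\Big(\int_1^{1+\eps}n\dd\theta\Big)^{1-1/q}\le C_q\,e^{\eps\sigma}\big(e^\sigma U_\sigma\big)^{1-1/q}.
\]
For large $q$ and small $\eps$, \eqref{eq:Ubounds} now gives $|R_\sigma|\le C(1+\sigma)^2e^{\sigma/2}$. This is integrable against $e^{-\sigma}$.
\end{proof}

Fix a smooth even probability density $\psi$, supported in $[-1,1]$, with $(\psi')^2\le C\psi$. For $0<\ell\le1$, let $f^\ell$ denote the convolution in $x$ of $f$ with $\ell^{-1}\psi(\cdot/\ell)$. Equation \eqref{eq:rho} can be written as
\[
\frac h\eps=\frac{h^2}{\eps r}+\frac{\partial_t\rho-\eps\,\partial_x^2M}r .
\]
Insert this in Lemma~\ref{L:entropy} and mollify. The term containing $J$ is absorbed by half of $\eps F$, and the derivatives on $M$ are moved onto $\psi/r$. For small $\ell$, on compact subsets of $\cW$, we obtain
\begin{equation}\label{eq:E}
\partial_t\Big(E-\frac\rho r\Big)^\ell\ge\Big(\frac{h^2}{\eps r}+\frac\eps2F\Big)^\ell-C\Big(1+\frac\eps{\ell^2}\Big).
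\end{equation}

The next lemma says that these entropies are numerous enough to recover the total density.

\begin{lemma}\label{L:partition}
For every $\eta>0$ there are kernels $k_1,\dots,k_N$ whose entropies satisfy, for small $\eps$ and $0<t\le t_*$,
\[
\Big|\sum_{j=1}^Ne^{E_j}-\rho\Big|\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\beta,\beta'>0$. Choose smooth functions $\chi_j\ge0$, each supported within distance $\beta$ of a point $\theta_j\in[1,\tb]$, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ on $[1,\tb]$. Put $k_j=e^{\theta_j}(\chi_j+\beta')$ and $a_j=\int\chi_jn\dd\theta\le C$. Since $\int_0^\infty\sigma e^{-\sigma}\dd\sigma=1$,
\[
E_j=\int_0^\infty e^{-\sigma}\log\Big(\int(\chi_j+\beta')\,e^{-\sigma(\theta-\theta_j)}n\dd\theta\Big)\dd\sigma .
\]
Therefore
\[
a_je^{-\beta}\le e^{E_j}\le\exp\int_0^\infty e^{-\sigma}\log\big(a_je^{\sigma\beta}+C\beta'e^{\sigma\tb}\big)\dd\sigma .
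\]
As $\beta'\downarrow0$, the right-hand side decreases to $a_je^\beta$. By Dini's theorem this convergence is uniform for $a_j\in[0,C]$. Also $\sum a_j=\rho+o(1)$ by \eqref{eq:tail}. Choose first $\beta$ and then $\beta'$ small.
\end{proof}

\subsection{The dissipation does not concentrate on curves}

The idea is as follows. Shortly before any given time there is a moment at which the composition of the population is almost constant in space, on the relevant scale. From then on, dissipation makes all the local geometric means $\exp(E_j^\ell)$ increase. Their sum is already close to $r$ and cannot exceed it by much, so the dissipation must be small.

\begin{proof}[Proof of Proposition~\ref{P:curve}]
It is enough to work in an open rectangle $(a,b)\times I_0$ whose closure lies in $\cW$.

\emph{Step 1. The limit measures.}
Integrate \eqref{eq:E} in time, with $\ell$ fixed. Since $E$ and $\rho$ are bounded, $h^2/(\eps r)$ and $\eps F$ are bounded in $L^1$. Take the kernels of Lemma~\ref{L:partition} for a sequence of values of $\eta$ tending to zero. By a diagonal extraction, we may assume that
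\[
\frac{h^2}{\eps r}\rightharpoonup\mu,\qquad\eps\sum_jF_j\rightharpoonup\nu
\]
for each of these values, where $\nu$ depends on $\eta$. Letting $\eps\to0$ and then $\ell\to0$ in \eqref{eq:E} gives $(\mu+\nu)((a,b)\times I)\le C_\eta|I|$ for all intervals $I\subset I_0$. So we can write
\[
\mu=\mu_x(\mathrm dt)\dd x,\qquad\nu=\nu_x(\mathrm dt)\dd x,
\]
where $\mu_x$ and $\nu_x$ are finite measures on $(a,b)$.

\emph{Step 2. Dissipation in a short time interval.}
Fix $\eta\le\rmin/4$, a number $Q\ge1$, and $t,\tau$ with $[t-2\tau,t+2\tau]\subset(a,b)$. Take $\ell=\sqrt{Q\tau\eps}$ and set
\[
A(x)=\int_{t-\tau}^{t+\tau}\Big(\frac{h^2}{\eps r}\Big)^\ell(s,x)\dd s .
\]
Let $t_0\in[t-2\tau,t-\tau]$ and $t_1\in[t+\tau,t+2\tau]$, and write $H=|h|^\ell(t_0,x)+|h|^\ell(t_1,x)$. Since $\rho/r=1-h/r$, inequality \eqref{eq:E} gives, for every $j$,
\[
A\le E_j^\ell(t_1)-E_j^\ell(t_0)+C_\eta\big(H+\tau+1/Q\big).
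\]
Put $S_i=\sum_j\exp E_j^\ell(t_i,x)$ for $i=0,1$. It follows that
\begin{equation}\label{eq:A}
A\le\log(S_1/S_0)+C_\eta\big(H+\tau+1/Q\big).
\end{equation}
By Jensen's inequality and Lemma~\ref{L:partition},
\[
S_1\le r^\ell+H+\eta .
\]
Let $O=\sum_j\int_{x-\ell}^{x+\ell}|\partial_xE_j(t_0,y)|\dd y$, which bounds the oscillation of each $E_j(t_0,\cdot)$ on $[x-\ell,x+\ell]$. The $E_j$ are bounded, so Lemma~\ref{L:partition} also gives
\[
S_0\ge r^\ell-H-\eta-C_\eta O .
\]
If $H+C_\eta O\le\rmin/4$, then $S_0\ge\rmin/2$ and we use $\log(S_1/S_0)\le(S_1-S_0)/S_0$. Otherwise we use $\log(S_1/S_0)\le C_\eta$. In both cases \eqref{eq:A} yields
\[
A\le\frac{4\eta}{\rmin}+C_\eta\big(H+O+\tau+1/Q\big).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{L:entropy},
\[
O\le\frac{C_\eta}Q+C_\eta Q\ell\int_{x-\ell}^{x+\ell}\sum_jF_j(t_0,y)\dd y .
\]
We now average over $t_0$ and $t_1$, integrate over $x$ in an open interval $I$ with $\overline I\subset I_0$, and let $\eps\to0$. The contribution of $H$ vanishes, because $h\to0$ in $L^2$. Since $\ell^2/\tau=Q\eps$, we obtain
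\[
\mu\big((t-\tau,t+\tau)\times I\big)\le\Big(\frac{4\eta}{\rmin}+C_\eta\Big(\tau+\frac1Q\Big)\Big)|I|+C_\eta Q^2\,\nu\big([t-2\tau,t-\tau]\times\overline I\big).
\]

\emph{Step 3. Absence of atoms.}
Apply the Lebesgue differentiation theorem. For almost every $x$, for all rational $t,\tau,Q$ and all $\eta$ in our sequence,
\[
\mu_x\big((t-\tau,t+\tau)\big)\le\frac{4\eta}{\rmin}+C_\eta\Big(\tau+\frac1Q\Big)+C_\eta Q^2\,\nu_x\big([t-2\tau,t-\tau]\big).
\]
Fix such an $x$ and any $s\in(a,b)$. Let $\tau\to0$ with $|t-s|<\tau/2$. Then $[t-2\tau,t-\tau]\subset(s-3\tau,s)$, so the last term tends to zero. Letting $Q\to\infty$ and then $\eta\to0$ gives $\mu_x(\{s\})=0$. Thus $\mu_x$ has no atoms.

An $H^1$ path $\gamma$ has bounded variation. By Banach's indicatrix theorem, the set $\{s:\gamma(s)=x\}$ is finite for almost every $x$. The mass of the graph of $\gamma$ is therefore $\int\mu_x(\{s:\gamma(s)=x\})\dd x=0$.
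\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{proposition}\label{P:upper}
We have $u\le\cU[T]$.
\end{proposition}

\begin{proof}
Fix $t>0$ and a point $z_*$. We use \eqref{eq:FK} with $\delta=t$, and we reverse time so that the paths of $Z$ end at $z_*$. Let $z=(\gamma,\vartheta)$ be a lineage on $[0,t]$ that ends at $z_*$. Let $\mathcal T$ be the set of paths at uniform distance less than $a$ from $z$. We first estimate the contribution of $\mathcal T$ to the expectation.

For $\beta>0$ consider the compact subset of $\cW$
\[
\mathcal N=\{(s,y):\ T(y)+\beta\le s\le t,\ |y-\gamma(s)|\le a\},
\]
and let $V=h_+\ind_{\mathcal N}$. We have $h\le r$ everywhere, and $r$ and $T$ are Lipschitz. Hence, for small $a$, every path in $\mathcal T$ satisfies
\[
\int_0^th(s,X_s)\dd s\le\int_0^tr(\gamma)\,\ind_{\{s\le T(\gamma)+2\beta\}}\dd s+Ca+\int_0^tV(s,X_s)\dd s .
\]
By H\"older's inequality,
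\[
\E\Big[\ind_{\mathcal T}\,e^{\frac1\eps\int V}\Big]\le\P(\mathcal T)^{1-1/q}\ \E\Big[e^{\frac q\eps\int V}\Big]^{1/q}.
\]
The first factor is estimated by the large deviation principle. For the second we use Lemma~\ref{L:exp}, noting that $\limsup\eps^{-1}\iint V^2\le\rmax\,\mu(\mathcal N)$. The initial datum is estimated by assumption (2). Altogether, the $\limsup$ of $\eps$ times the logarithm of the contribution of $\mathcal T$ is at most
\[
u_0(z(0))+\int_0^tr(\gamma)\,\ind_{\{s\le T(\gamma)+2\beta\}}\dd s-\Big(1-\frac1q\Big)K(z)+C_q\sqrt{\mu(\mathcal N)}+o(1),
\]
where $o(1)$ refers to $a\to0$. If $u_0(z(0))=-\infty$, this means that the bound tends to $-\infty$ as $a\to0$. By Proposition~\ref{P:curve}, $\mu(\mathcal N)\to0$ as $a\to0$. Given $\eta>0$, choose $\beta$ small, then $q$ large, then $a$ small. The bound is then at most $\cU[T](t,z_*)+\eta$.

For any $R$, the compact set $\{K\le R\}$ is covered by finitely many such sets $\mathcal T$. The remaining paths contribute at most $\exp((\rmax t-R+o(1))/\eps)$. Taking $R$ large gives $u(t,z_*)\le\cU[T](t,z_*)+\eta$.
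\end{proof}

By Propositions~\ref{P:lower} and~\ref{P:upper}, $u=\cU[T]$ and $T$ is an invasion time.

\section{Comparison of invasion times}\label{sec:uniqueness}

\begin{proposition}\label{P:unique}
There is at most one invasion time.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be invasion times. Both are Lipschitz with constant $1/c_*$, by the argument of Proposition~\ref{P:lower}, with concatenation of lineages in place of Lemma~\ref{L:super}. Suppose that $\min(T,t_0)=\min(T',t_0)$ for some $t_0\ge0$, which is true for $t_0=0$. We show that the same holds with $t_0+\tau$ in place of $t_0$, as long as $t_0+\tau\le t_*$. Here $\tau>0$ depends only on $t_*$ and the constants of the model, so the proposition follows by induction.

We move the origin of time to $t_0$, and write $T$ and $T'$ for $(T-t_0)_+$ and $(T'-t_0)_+$. The part of a lineage before $t_0$ will never be modified. Its value $v$ is the same for $T$ and $T'$, and $v\le0$. The value of a lineage is then $v+G-K$, where $G$ is its growth and $K$ its cost after $t_0$.

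Set
\[
k=\frac{c_*^2}{16\,\tb},\qquad\delta=\frac k{4(\rmax+k)}\le\frac14 .
\]
Consider a lineage of value zero that ends at a time $t\le\tau$. It satisfies $K\le\rmax t$, and $\vartheta\le\tb$ by Lemma~\ref{L:paths}. So it moves by at most $2t\sqrt{\tb\,\rmax}$. We fix $\tau$ so small that $r$ varies by at most $k/2$ along any such lineage.

\emph{Step 1. The two times are comparable.}
Let $t>0$ and $t\ge T(x)$. Some lineage ends at $(t,x)$ with value zero for $T$. Its value for $T'$ is at least $-\rmax t$, and it then grows at rate at least $\rmin$ by resting at $x$ until $T'(x)$. Hence $T'\le(1+\rmax/\rmin)\,T$, and the same holds with $T$ and $T'$ exchanged. So there is a smallest $\kappa\in[1,\infty)$ such that
\begin{equation}\label{eq:kappa}
\min(T,\tau)\le\kappa T',\qquad\min(T',\tau)\le\kappa T .
\end{equation}
We must show that $\kappa=1$. Assume that $\kappa>1$, and let $\kappa'=\kappa-\delta(\kappa-1)\in(1,\kappa)$. By the minimality of $\kappa$, and after exchanging $T$ and $T'$ if necessary, there is a point $x$ such that
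\[
t:=T(x)\qquad\text{satisfies}\qquad\kappa't<\min(T'(x),\tau).
\]
We have $t>0$ by \eqref{eq:kappa}. Let $z=(\gamma,\vartheta)$ be a lineage that ends at $(t,x)$ and has value zero for $T$, so that $v+G-K=0$. Let $r_-$ be the minimum of $r$ along it, so that $G\le(r_-+k/2)\,t$.

Put $S=\kappa't-t/\kappa$. Since $\kappa-1\le2(\kappa'-1)$,
\begin{equation}\label{eq:S}
(1-\delta)\Big(\kappa-\frac1\kappa\Big)t\le S\le3(\kappa'-1)\,t .
\end{equation}
By the Lipschitz bound, the backward cone from $(\kappa't,x)$ is not invaded for $T'$:
\begin{equation}\label{eq:cone}
s+|y-x|/c_*\le\kappa't\quad\Longrightarrow\quad s<T'(y).
\end{equation}

\emph{Step 2. The lineage must have moved.}
We claim that there is $s\in[0,t]$ with
\begin{equation}\label{eq:exit}
|\gamma(s)-x|\ge c_*\Big(\frac{t-s}\kappa+\frac S4\Big).
\end{equation}
Otherwise $s+|\gamma(s)-x|/c_*\le t+S/4\le\kappa't$ for all $s$, by \eqref{eq:S}. By \eqref{eq:cone}, the lineage would then grow all the time for $T'$. It would have non-negative value at the time $t<T'(x)$, which is impossible.

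Let $s_0<t$ be the last time at which \eqref{eq:exit} holds. There is equality at that time. Setting $b=(t-s_0)/\kappa$ and $b'=b+S/4$, we thus have $|\gamma(s_0)-x|=c_*b'$.

\emph{Step 3. A better lineage.}
Define a new lineage on $[0,\kappa't]$ in three pieces:
\begin{itemize}
\item run through $z|_{[0,s_0]}$ uniformly, in time $s_0/\kappa$;
\item run through $z|_{[s_0,t]}$ uniformly, in time $b'$;
\item rest at $z(t)$ for a time $3S/4$.
\end{itemize}

We first estimate its growth $G'$ for $T'$. On the first piece, $s\le T(\gamma(s))$ implies $s/\kappa\le T'(\gamma(s))$, by \eqref{eq:kappa}. So the new lineage grows wherever the old one did. On the second piece, the point $\gamma(s)$ is visited at a time $s'\le s/\kappa+S/4$. By the definition of $s_0$,
\[
s'+|\gamma(s)-x|/c_*\le t/\kappa+S/2\le\kappa't .
\]
By \eqref{eq:cone}, the new lineage therefore grows throughout the second and third pieces. Hence
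\[
G'\ge G/\kappa+r_-S .
\]

We next estimate its cost $K'$. Let $K_2$ be the cost of $z|_{[s_0,t]}$. By the Cauchy--Schwarz inequality, $K_2\ge(c_*b')^2/(4\tb\kappa b)$. The second piece costs $\kappa K_2b/b'$. Hence
\[
K'=\kappa K-\kappa K_2\,\frac S{4b'}\le\kappa K-kS .
\]

Finally we use $K=v+G$, $v\le0$ and \eqref{eq:S}. The value of the new lineage for $T'$ is
\[
v+G'-K'\ge(r_-+k)S-\Big(\kappa-\frac1\kappa\Big)G
\ge\Big(\kappa-\frac1\kappa\Big)t\,\Big(\frac k2-\delta(\rmax+k)\Big)>0 .
\]
This contradicts $\cU[T']\le0$. Hence $\kappa=1$, and $\min(T,\tau)=\min(T',\tau)$.
\end{proof}

\section{End of proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{T:limit} and~\ref{T:main}]
Every admissible $u_0$ is the profile of some initial data, as noted in Section~\ref{sec:results}. Propositions~\ref{P:compact}, \ref{P:lower} and~\ref{P:upper} therefore produce an invasion time that is Lipschitz with constant $1/c_*$. It is unique by Proposition~\ref{P:unique}. This proves Theorem~\ref{T:limit}.

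All the limit points of $(u_\eps)$ are equal to $\cU[T]$, so the whole family converges. This is (i), and (ii) follows from (i) and \eqref{eq:tail}. Part (iii) is contained in Lemmas~\ref{L:bounds} and~\ref{L:persist} and Proposition~\ref{P:curve}.

For (iv), let $u(t,x,\theta)=0$ with $t>T(x)$, and take an optimal lineage. Let $(s_0,t]$ be the largest interval on which it stays in $\cW$. It does not grow on this interval, and its value at time $s_0$ is at most zero. Its cost on $(s_0,t]$ must therefore vanish, so it is at rest there and $s_0=T(x)$. Hence $u(s,x,\theta)=0$ for $T(x)<s\le t$. The same holds for $s>t$, because $u$ is non-decreasing in time and non-positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:backburn}]
Consider a lineage of non-negative value on $[0,t]$, with $t\le1/4$. Its cost is at most $t$, so its trait changes by at most $2t\le1$.

For the datum $\ind_\Omega$, such lineages have $\vartheta\le25$. Hence $T(y)\ge y/10$ for $0\le y\le2$. The lineage of trait $24$ that leaves the origin at speed $10$ therefore grows all the way to $x=2$. It arrives at time $1/5$, with value $\frac15(1-\frac{25}{24})=-\frac1{120}$. Letting it rest there gives $T(2)\le\frac15+\frac1{120}<0.21$.

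For the datum $\ind_{\Omega'}$ we have $T'=0$ on $(-\infty,1]$. Suppose that a lineage reaches $x=2$ with non-negative value at a time $t\le1/4$. If it starts in $[0,1]\times[1,2]$, then $\vartheta\le3$, and its cost is at least $1/(12t)>t$. This is impossible, so it starts in $\{x\le0\}$. Let $t_1$ be the time it spends in $[0,1]$, where it does not grow. Crossing $[0,1]$ costs at least $1/(100t_1)$, so $tt_1\ge1/100$. Its total cost is at least $4/(100t)$, so $t(t-t_1)\ge4/100$. Adding the two inequalities gives $t^2\ge1/20$. Hence $T'(2)\ge1/\sqrt{20}>0.21$.
\end{proof}

\end{document}
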